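\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{hypotheses}[equation]{Hypotheses}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\XX}{\mathcal{X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\BB}{\mathcal{B}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\title[]{Displacement interpolations and the dimension of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bring the dimension parameter of the Lott-Sturm-Villani theory to L\'eonard's displacement interpolations on graphs. On every reversible graph whose entropic curvature is bounded below in the local sense of Rapaport and Samson, we prove an averaged measure contraction inequality in which the maximal degree $D$ acts as the dimension. It yields analogues of the Bishop-Gromov, Bonnet-Myers and Gromov precompactness theorems. In nonnegative curvature, a ball of radius $r$ has at most $\binom{D+r}{r}^{C}$ vertices, with $C$ universal, and an expander on $n$ vertices has degree at least of order $\log n$. Both bounds are optimal up to constants.
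\\
If the graph carries a parallel transport, we prove the curvature-dimension inequality itself, without averaging or error term: the entropy power is concave along every displacement interpolation.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The curvature-dimension condition of Lott, Sturm and Villani \cite{LV09,St06} has two parameters. The curvature bound measures how convex the entropy is along displacement interpolations. The dimension bound strengthens this convexity, and it is responsible for the main geometric consequences of the theory: volume comparison, diameter estimates and compactness.

In order to carry this theory over to graphs, L\'eonard \cite{Leo16} built displacement interpolations as limits of Schr\"odinger bridges of lazy random walks. The curvature half of his programme was developed by Samson \cite{Sam22} and by Rapaport and Samson \cite{RS}, who found a local criterion for the convexity of the entropy. To our knowledge, nothing was known about the dimension half. It was not even known whether a graph of bounded degree which meets their criterion could be an expander or grow exponentially.

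The present paper supplies the dimension. On a manifold, it enters through the trace of a matrix of Jacobi fields. A general graph has no Jacobi fields, and we replace them by the following argument.

\emph{The eavesdropping experiment}. A lazy particle stands at $z$ at time $t$. Its destination is a secret, and this secret determines its current jump rates. There are at most $D$ such rates. If each of them is rounded off roughly, one obtains a message of $O(D)$ bits which predicts the next jump nearly as well as the secret does. Nonnegative curvature implies that this message remains at least as informative about every later jump, up to a defect which is measured by the convexity of the entropy. But a message cannot disclose more than its length. Hence the particle leaks its destination at a rate $O(D)$, however long its journey is. When the roles of origin and destination are symmetric, this leak controls the growth of volumes.

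\subsection*{Notation}
The vertex set $\XX$ of a connected simple graph is equipped with its graph distance $d$ and with a measure $m$ of full support. The closed balls are $B(x,r)$, and $V(x,r):=m(B(x,r))$. The position of a path at time $t$ is $X_t$, and $P_t$ is its law under a path measure $P$. For a finitely supported probability measure $p$ we set
\[
S(p):=-H(p|m)=-\sum_x p(x)\log\frac{p(x)}{m_x}.
\]
The Shannon entropy of a discrete random variable is $\Sh(\theta)$, and $\Ent(\xi):=E(\xi\log\xi)-E\xi\log E\xi$ for $\xi\ge0$. Finally,
\[
N_D(r):=\begin{cases} r\log(eD/r),&0\le r\le D,\\ D,& r\ge D.\end{cases}
\]
This concave nondecreasing function will be the dimension at scale $r$.

\subsection*{What is proved}
Theorem \ref{res-main} is a measure contraction inequality with dimension $O(N_D)$. It holds for all reversible weights and for all real curvature bounds. It is an inequality in the mean, and it has to be: on $\ZZ$ the measure $m_z=e^z$ has nonnegative curvature. Theorem \ref{res-CD} concerns unweighted graphs with a parallel transport. It states that $t\mapsto\exp(S(\mu_t)/D)$ is concave along all displacement interpolations. On $\ZZ^n$, the sharp dimension $n$ is attained for stochastically ordered marginals.

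Two limitations should be stated. Our hypothesis is the local criterion of \cite{RS}, and we do not know whether the mere convexity of the entropy would suffice. Also, for unweighted graphs without a parallel transport, we prove doubling for the maximal volume and for the mean logarithmic volume, but not at each vertex.

\subsection*{Earlier approaches to curvature and dimension on graphs}

\subsubsection*{Binomial interpolations}
Dimension-free convexity along these interpolations was obtained on particular graphs by Hillion \cite{Hil} and by Gozlan, Roberto, Samson and Tetali \cite{GRST}, before the works \cite{Sam22,RS}. In the continuum, Ripani \cite{Rip19} proved that the entropy power is concave along Schr\"odinger bridges.

\subsubsection*{Approximate interpolations}
Curvature-dimension conditions for discrete spaces have been formulated up to a mesh size \cite{Bon14}, and along refinement sequences \cite{Tao}. Theorem \ref{res-CD} is an exact inequality on one fixed graph.

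\subsubsection*{Ollivier and Bakry-\'Emery curvatures}
Ollivier \cite{Oll10} asked for a discrete Bishop-Gromov theorem, and whether nonnegatively curved expanders exist. For these two curvatures, Salez \cite{Sal22} ruled out expanders of bounded degree; see \cite{MS23} for a quantitative version. Volume doubling under nonnegative Bakry-\'Emery curvature is due to Guo, Huang and Huang \cite{GHH}. Under nonnegative Ollivier curvature, Brena, Hutchcroft and M\"unch \cite{BHM} proved that transitive graphs grow with exponent $O(D^3)$, and polynomial growth was then proved without transitivity \cite{Pol1,Pol2}. These notions are defined through the random walk or its generator. We know of no implication from the criterion of \cite{RS} to either of them, and we use none of these results.

\subsubsection*{Borrowed tools}
The splitting of the entropy into a forward and a backward part comes from \cite{Leo17,Con19}. Section \ref{sec-transform} contains nothing essentially new, compare \cite{Hil,Sam22,RS}. The argument of Section \ref{sec-information} is close in spirit to the entropy method of Kaimanovich and Vershik \cite{KV83} and to entropic independence \cite{AJKPV}. The velocity used at Section \ref{sec-power} is built on the logarithmic mean, as in Maas \cite{Maas11}.

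\subsection*{Outline of the paper}
Section \ref{sec-analogy} recalls the continuous picture and its discrete counterpart. The results are gathered at Sections \ref{sec-general} and \ref{sec-parallel}. Section \ref{sec-transform} computes the derivatives of the entropy. The measure contraction inequality is proved at Section \ref{sec-information}, its consequences at Section \ref{sec-volume}, and the concavity of the entropy power at Section \ref{sec-power}. The appendix contains a rounding lemma.

\section{Reading the dimension on interpolations, by analogy}\label{sec-analogy}

\subsection*{The continuous setting}
A Riemannian manifold has nonnegative Ricci curvature and dimension at most $N$ if and only if
\begin{equation}\label{eq-CD}
t\mapsto \exp\big(S(\mu_t)/N\big)\quad\text{is concave}
\end{equation}
along McCann's interpolations, see \cite{EKS15}. If $\mu_0$ is a Dirac mass, this gives the measure contraction inequality
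\begin{equation}\label{eq-MCP}
S(\mu_t)\ge S(\mu_1)-N\log(1/t).
\end{equation}
The loss does not depend on how spread out $\mu_1$ is. Taking $\mu_1$ uniform on a ball, one obtains the Bishop-Gromov inequality.

\subsection*{Displacement interpolations on a graph}
Let $J(x,y)$ be jump rates, positive if $x\sim y$ and zero otherwise. The geodesic bridge $G^{xy}$ of \cite{Leo16} is the following random walk. With $n=d(x,y)$, choose a geodesic chain $x=x_0\sim\dots\sim x_n=y$ with probability proportional to $\prod_i J(x_{i-1},x_i)$. Then run through it, jumping at $n$ independent uniform times of $[0,1]$. For a finitely supported plan $\pi$, we write
\[
P^\pi:=\sum_{x,y}\pi(x,y)\,G^{xy}.
\]
Let $\mu_0,\mu_1$ have finite supports. Among their $W_1$-optimal plans, let $\widehat\pi$ be the one with least relative entropy with respect to
\[
G_{01}(x,y):=m_x\,J^{d(x,y)}(x,y)/d(x,y)!.
\]
The \emph{displacement random walk} is $P^{\widehat\pi}$ and the \emph{displacement interpolation} is $\mu_t:=P^{\widehat\pi}_t$. This is the limit identified in \cite{Leo16}, and we take it as a definition.

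\section{Main results about general graphs}\label{sec-general}

\subsection*{The underlying hypotheses}

\begin{hypotheses}\label{hyp}\
\begin{enumerate}
\item[($\sim$)] The graph is connected and its degrees are at most $D$.
\item[($m$)] The rates are reversible: $m_xJ(x,y)=m_yJ(y,x)$.
\item[($\kappa$)] For some $\kappa\in\mathbb R$, every vertex $z$ and every function $b\ge0$ on the neighbours of $z$ satisfy
\[
\sum_{w:\,d(z,w)=2}J^2(z,w)\prod_{y:\,z\sim y\sim w}b(y)^{2\ell_{zw}(y)}\le e^{-\kappa/2}\Big(\sum_yJ(z,y)b(y)\Big)^2,
\]
where $\ell_{zw}(y):=J(z,y)J(y,w)/J^2(z,w)$.
\end{enumerate}
\end{hypotheses}

Condition ($\kappa$) is the criterion of Rapaport and Samson for the entropic curvature to be at least $\kappa$. In the notation of \cite{RS}, it reads $K(z,S_2(z))\le e^{-\kappa/2}$. It only involves balls of radius two. No bound on $J$ or $m$ is assumed.

\subsection*{Measure contraction}
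Let $\pi$ be a finitely supported plan with first marginal $\pi_0$. Let $\mu^x$ be the displacement interpolation from $\delta_x$ to $\pi(\cdot|x)$, and set
\begin{gather*}
S_\pi(t):=\sum_x\pi_0(x)S(\mu^x_t),\\
R_\pi:=\sum_{x,y}\pi(x,y)d(x,y),\qquad Q_\pi:=\sum_{x,y}\pi(x,y)d(x,y)\big(d(x,y)-1\big).
\end{gather*}

\begin{theorem}[The degree bounds the dimension]\label{res-main}
Assume Hypotheses \ref{hyp}. If $\pi(x,y)=\pi(y,x)$ for all $x,y$, then
\[
S_\pi(t)\ge S_\pi(1)+\frac\kappa2\,t(1-t)\,Q_\pi-\frac{110}{t}\,N_D(R_\pi),\qquad 0<t\le\frac12.
\]
\end{theorem}

Since $N_D\le D$, the loss is bounded independently of the scale, as in \eqref{eq-MCP}. The proof is given at Section \ref{sec-information}.

\subsection*{Geometric consequences}
We denote $V^*(r):=\sup_xV(x,r)$ and $\kappa_-:=\max(-\kappa,0)$.

\begin{theorem}[Bishop-Gromov inequalities]\label{res-BG}
Assume Hypotheses \ref{hyp}. Let $r\ge1$ be an integer and $\Delta(r):=900\,N_D(4r)+\kappa_-r^2$.
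\begin{enumerate}
\item If $\sup_xm_x<\infty$, then $V^*(2r)\le e^{\Delta(r)}V^*(r)$.
\item If $\XX$ is finite and $m(\XX)=1$, then
$\displaystyle\sum_xm_x\log\frac{V(x,2r)}{V(x,r)}\le\Delta(r).$
\end{enumerate}
\end{theorem}

\begin{corollary}[Growth and expansion]\label{res-growth}
There are universal constants $c,C>0$ with the following property. Assume Hypotheses \ref{hyp} with $\kappa=0$ and $m$ the counting measure.
\begin{enumerate}
\item For every $x$ and every integer $r\ge1$, \ $\#B(x,r)\le\binom{D+r}{r}^{C}$.
\item Suppose that $\#\XX=n$ and that, for some $0<\epsilon\le1$, each set $A$ with $\#A\le n/2$ has at least $\epsilon\#A$ neighbours outside $A$. Then $D\ge c\log n/\log(2/\epsilon)$.
\end{enumerate}
\end{corollary}

By Gromov's theorem on polynomial growth \cite{Gro81}, a group with such a Cayley graph is virtually nilpotent.

\begin{corollary}[Bonnet-Myers inequality in the mean]\label{res-BM}
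Assume Hypotheses \ref{hyp} with $\kappa>0$ and $m(\XX)=1$. Then
\[
\sum_{x,y}m_xm_y\,d(x,y)\big(d(x,y)-1\big)\le 1760\,D/\kappa.
\]
\end{corollary}

\begin{corollary}[Precompactness]\label{res-compact}
Fix $D$ and $K\ge0$. Consider the finite graphs with at least two vertices which satisfy Hypotheses \ref{hyp} with $m(\XX)=1$ and $\kappa\ge-K/\diam(\XX)^2$. The spaces $(\XX,d/\diam(\XX),m)$ form a precompact family for the Gromov-Prokhorov topology.
\end{corollary}

These four statements are proved at Section \ref{sec-volume}.

\begin{remark}[Optimality]\
\begin{enumerate}[(a)]
\item The symmetry of $\pi$ is necessary. On $\ZZ$, take $m_z=e^z$ and $J(z,z\pm1)=e^{\pm1/2}$. Then ($\kappa$) holds with $\kappa=0$, while $\pi=\delta_{(0,n)}$ gives $S_\pi(1)=n$ and $S_\pi(t)\le tn+\log(n+1)$.
\item Abelian Cayley graphs satisfy ($\kappa$) with $\kappa=0$, see the next section. In $\ZZ^n$ we have $D=2n$ and $\#B(x,r)\ge\binom{n+r}{r}\ge\binom{D+r}{r}^{1/2}$. So Corollary \ref{res-growth}-(1) is sharp at all scales, up to the value of $C$. The order $\log n$ in (2) is attained by random abelian Cayley graphs \cite{AR94}.
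\item On $\{0,1\}^D$ one can take $\kappa=2/D$, and the left side in Corollary \ref{res-BM} is $D(D-1)/4$.
\end{enumerate}
\end{remark}

\section{Main results about graphs with a parallel transport}\label{sec-parallel}

In this section $m$ is the counting measure and $J=1$ on the edges. A \emph{hinge} is a triple $(z,y,w)$ with $z\sim y\sim w$ and $d(z,w)=2$. We then call $y$ a midpoint of $(z,w)$.

\begin{definition}\label{def-tau}
A parallel transport assigns to each hinge a midpoint $\tau(z,y,w)$ of $(z,w)$, in such a way that
\begin{enumerate}[(a)]
\item for fixed $(z,w)$, the map $y\mapsto\tau(z,y,w)$ permutes the midpoints;
\item for fixed $(z,y)$, the map $w\mapsto\tau(z,y,w)$ is injective;
\item $\tau(z,y,w)=y$ if and only if $\tau(w,y,z)=y$.
\end{enumerate}
The hinge is called straight when $\tau(z,y,w)=y$.
\end{definition}

One should think of $\tau(z,y,w)$ as the step from $y$ to $w$, performed from $z$. The notion is a relative of the Ricci-flat graphs of \cite{CY96} and the structured graphs of \cite{RS}. It implies ($\kappa$) with $\kappa=0$. Indeed, by (a) and the arithmetic-geometric inequality, the left side of ($\kappa$) is at most $\sum_{y,w}b(y)b(\tau(z,y,w))$. By (b), this is at most $(\sum_y b(y))^2$.

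\subsection*{Examples}
\subsubsection*{Cayley graphs}
If the symmetric generating set is invariant under conjugation, take $\tau(z,zs,zss')=zss's^{-1}$. The straight hinges are those with $s=s'$. This covers all abelian Cayley graphs and the transposition graph.

\subsubsection*{Graphs with no $K_{2,3}$ subgraph}
In this class, ($\kappa$) with $\kappa=0$ is equivalent to the existence of a parallel transport. Let $\tau(z,y,w)$ be the other midpoint if there is one, and $y$ otherwise. Two hinges with the same value $\tau\neq y$ would produce a $K_{2,3}$. Two hinges with the value $y$ would violate ($\kappa$) for $b=\1_{\{y\}}$. The boundary of a box of $\ZZ^3$ is a non-homogeneous example.

\subsubsection*{Products and convex sets}
Cartesian products and geodesically convex subgraphs inherit a parallel transport.

\subsection*{The curvature-dimension inequality}

\begin{theorem}\label{res-CD}
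Let the graph have a parallel transport and degrees at most $D$. Then $t\mapsto\exp(S(\mu_t)/D)$ is concave on $[0,1]$, for every displacement interpolation $\mu$.

On $\ZZ^n$, if $\mu_0$ and $\mu_1$ admit a coupling carried by $\{x\le y\}$ (coordinatewise), then $t\mapsto\exp(S(\mu_t)/n)$ is concave.
\end{theorem}

The proof is given at Section \ref{sec-power}. The value $n$ cannot be lowered: from $\delta_0$ to the uniform measure on $\{0,\dots,L\}^n$, one has $S(\mu_t)\le n\log(tL)+o(1)$ as $L\to\infty$. The ordering assumption cannot be removed either, see Remark \ref{rem-cusp}.

\begin{corollary}\label{res-doubling}
Such a graph satisfies $\#B(x,2r)\le4^{2D+1}\,\#B(x,r)$ for all $x$ and all integers $r\ge1$.
\end{corollary}

\begin{proof}
Interpolate from $\delta_x$ to the uniform measure on $B(x,2r)$. By concavity, $S(\mu_{1/4})\ge\log\#B(x,2r)-D\log4$. By Markov's inequality, $\mu_{1/4}$ gives mass at least $1/2$ to $B(x,r)$. Hence \eqref{eq-split} gives $S(\mu_{1/4})\le\log2+\frac12\log\#B(x,r)+\frac12\log\#B(x,2r)$.
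\end{proof}

\section{The entropy along a transform}\label{sec-transform}

\subsection*{Transforms}
Let $u:\XX\to\mathbb R$ be $1$-Lipschitz. We write $z\to w$ when $z\sim w$ and $u(w)=u(z)+1$, and we set
\[
A(z,w):=J(z,w)\1_{\{z\to w\}},\qquad A^*(w,z):=J(w,z)\1_{\{z\to w\}}.
\]
These matrices are adjoint in $\ell^2(m)$. A directed chain from $x$ to $y$ exists if and only if $u(y)-u(x)=d(x,y)$. In that case the directed chains from $x$ to $y$ are exactly the geodesic ones.

Let $t_0<1$ and let $f_{t_0},g_1\ge0$ have finite supports. Give to a path which visits $x_0\to\dots\to x_n$, with jump times $t_1<\dots<t_n$ in $(t_0,1)$, the weight
\begin{equation}\label{eq-weight}
m_{x_0}f_{t_0}(x_0)\prod_{i=1}^nA(x_{i-1},x_i)\;g_1(x_n)\,dt_1\cdots dt_n .
\end{equation}
When the total weight is one, we call this law $P$ a \emph{transform} on $[t_0,1]$. Put
\[
f_t:=e^{(t-t_0)A^*}f_{t_0},\qquad g_t:=e^{(1-t)A}g_1 .
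\]
Cutting the weight \eqref{eq-weight} at time $t$ gives the following facts.
\begin{itemize}
\item $P_t=f_tg_tm$, and $P$ is Markov with rates $\alpha_t(z,w):=A(z,w)g_t(w)/g_t(z)$.
\item Given $X_t=z$, the future is the transform on $[t,1]$ with data $\1_{\{z\}}/(m_zg_t(z))$ and $g_1$.
\item Conditioning on $\{X_1\in\Lambda\}$ keeps $f$ and replaces $g_1$ by $g_1\1_\Lambda/P_1(\Lambda)$.
\item If $t_0=0$, then $P=P^\pi$ with $\pi(x,y)=m_xf_0(x)e^A(x,y)g_1(y)$.
\end{itemize}

\begin{lemma}\label{res-product}
The displacement random walks are exactly the transforms on $[0,1]$.
\end{lemma}

\begin{proof}
Let $\XX_i=\supp\mu_i$. By strict complementarity in linear programming, there are $\varphi$ on $\XX_0$ and $\psi$ on $\XX_1$ such that $\psi(y)-\varphi(x)\le d(x,y)$, and such that the equality set $\Sigma$ is the union of the supports of the optimal plans. The optimal plans are then the couplings carried by $\Sigma$. The function $u:=\min_{x\in\XX_0}\{\varphi(x)+d(x,\cdot)\}$ is $1$-Lipschitz. Since $\Sigma$ projects onto $\XX_0$ and $\XX_1$, we have $u=\psi$ on $\XX_1$, and then $u=\varphi$ on $\XX_0$. Therefore $m_xe^A(x,y)=G_{01}(x,y)\1_\Sigma(x,y)$ on $\XX_0\times\XX_1$. The minimizer $\widehat\pi$ charges every point of $\Sigma$, because $p\log p$ has slope $-\infty$ at $0$. Lagrange's rule gives $\widehat\pi=f_0(x)g_1(y)G_{01}$ on $\Sigma$.

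Conversely, the plan $\pi$ of a transform is carried by $\{u(y)-u(x)=d(x,y)\}$. So it is optimal, and every optimal plan $\pi'$ with the same marginals is carried by this set too. The product form then gives $H(\pi'|G_{01})-H(\pi|G_{01})=H(\pi'|\pi)\ge0$.
\end{proof}

\subsection*{Forward and backward entropy productions}
We drop the index $t$. Let $a(z):=\sum_w\alpha(z,w)$, and define the one-step and two-step fluxes
\[
h(z,y):=m_zf(z)A(z,y)g(y),\qquad k(z,y,w):=m_zf(z)A(z,y)A(y,w)g(w).
\]
The values of $f_t$ and $g_t$ are polynomials with nonnegative coefficients in $t-t_0$ and $1-t$ respectively. So the supports of $P_t$, $h$ and $k$ are finite and do not depend on $t\in(t_0,1)$. All sums below run over these supports. The totals
\[
R:=\sum h=\langle f,Ag\rangle_m,\qquad Q:=\sum k=\langle f,A^2g\rangle_m
\]
do not depend on $t$. When $t_0=0$, expanding $Ae^A$ and $A^2e^A$ shows that $R=R_\pi$ and $Q=Q_\pi$. We set
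\[
\FF:=\sum_{z,y}h(z,y)\log\frac{g(y)}{g(z)},\qquad \BB:=\sum_{z,y}h(z,y)\log\frac{f(z)}{f(y)} .
\]
Note that $\FF$ is linear in $f$ and $\BB$ is linear in $g$. Moreover $\FF$ is continuous on $[t_0,1)$, where
\begin{equation}\label{eq-Falpha}
\FF(t)=\sum_zP_t(z)\sum_w\alpha_t(z,w)\log\frac{\alpha_t(z,w)}{J(z,w)}.
\end{equation}

\begin{lemma}\label{res-deriv}
On $(t_0,1)$ we have $\frac d{dt}S(P_t)=\BB-\FF$ and
\begin{equation}\label{eq-Fprime}
\FF'=\sum_zP_t(z)a(z)^2+\sum_{z,y,w}k(z,y,w)\Big[\log\frac{g(z)g(w)}{g(y)^2}-1\Big].
\end{equation}
Under \emph{($\kappa$)}, \ $\FF'\ge\kappa Q/2$ and $-\BB'\ge\kappa Q/2$.
\end{lemma}

\begin{proof}
From $f'=A^*f$ and $g'=-Ag$ we obtain $(\log g)'=-a$ and
\begin{align*}
\partial_tP_t(y)&=\sum_zh(z,y)-\sum_wh(y,w),\\
\partial_th(z,y)&=\sum_xk(x,z,y)-\sum_wk(z,y,w).
\end{align*}
Both identities of the lemma follow by summing by parts, since $\sum_yh(z,y)=P_t(z)a(z)$ and $h(z,y)a(y)=\sum_wk(z,y,w)$.

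Fix $z$ and put $b(y):=\1_{\{z\to y\}}g(y)/g(z)$. If $k(z,y,w)>0$ for some $y$, then $d(z,w)=2$ and $k(z,y,w)>0$ for every midpoint $y$. With $\rho:=g(w)/g(z)$ and $\Gamma:=\prod_yb(y)^{2\ell_{zw}(y)}$, the pair $(z,w)$ contributes to the second sum of \eqref{eq-Fprime} the amount
\[
P_t(z)J^2(z,w)\big[\rho\log(\rho/\Gamma)-\rho\big]\ge P_t(z)J^2(z,w)\big[\kappa\rho/2-e^{\kappa/2}\Gamma\big].
\]
The terms $\kappa\rho/2$ add up to $\kappa Q/2$. By ($\kappa$), the terms $e^{\kappa/2}\Gamma$ add up to at most the first sum of \eqref{eq-Fprime}. Finally, time reversal changes $(u,f,g)$ into $(-u,g,f)$ and exchanges $\FF$ and $\BB$. This gives the bound on $\BB'$.
\end{proof}

\subsection*{Conditioning on the destination}
Let $\theta$ be a function of $X_1$. Let $P^j:=P(\cdot|\theta=j)$ and $p_j:=P(\theta=j)$, and mark with an index $j$ the objects attached to $P^j$. The mutual information of $\theta$ and $X_t$ is $I(\theta;X_t)=S(P_t)-\sum_jp_jS(P^j_t)$. All the $P^j$ have the same $f$, and $g=\sum_jp_jg^j$. Consequently $\BB=\sum_jp_j\BB^j$ and $E_P[\alpha^\theta_t(z,w)|X_t=z]=\alpha_t(z,w)$. With Lemma \ref{res-deriv} and \eqref{eq-Falpha}, we arrive at
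\begin{equation}\label{eq-info}
\frac d{dt}I(\theta;X_t)=\sum_jp_j\FF^j(t)-\FF(t)=\sum_zP_t(z)\sum_w\Ent\big(\alpha_t^\theta(z,w)\big),
\end{equation}
where $\Ent$ is computed under $P(\cdot|X_t=z)$. The second equality also holds at $t=t_0$.

\section{The rate at which a walker discloses its destination}\label{sec-information}

The following lemma is the rigorous form of the eavesdropping experiment.

\begin{lemma}\label{res-leak}
Assume Hypotheses \ref{hyp}. Let $P$ be a transform on $[0,1]$, and set
\[
I(t):=I(X_1;X_t),\qquad \nu(t):=-\frac{d^2}{dt^2}S(P_t)-\kappa Q .
\]
Then $\nu\ge0$. If $0<t<t+s<1$ and $s\le1/20$, then
\[
I'(t)\le\frac{11}{s}N_D(R)+4\int_t^{t+s}\nu(v)\,dv .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{res-deriv}, $\nu=(\FF'-\kappa Q/2)+(-\BB'-\kappa Q/2)$, so that
\begin{equation}\label{eq-nu}
0\le\FF'-\kappa Q/2\le\nu .
\end{equation}

\emph{The message.} Fix $z$ with $P_t(z)>0$. We work under the law $P^z$ of the future given $X_t=z$, which is a transform on $[t,1]$. For $w\sim z$, let $\xi_w:=\alpha_t^{X_1}(z,w)$ be the jump rate given the destination. Its mean is $\alpha_t(z,w)$. Set
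\[
i(z):=\sum_w\Ent(\xi_w),\qquad n(z):=N_D(a_t(z)).
\]
By \eqref{eq-info} and by the concavity of $N_D$,
\begin{equation}\label{eq-avg}
\sum_zP_t(z)i(z)=I'(t),\qquad\sum_zP_t(z)n(z)\le N_D(R).
\end{equation}
Let $\theta_w$ be the rounding of $\xi_w$ provided by Lemma \ref{res-round}, and let $\theta:=(\theta_w)_{w\sim z}$. This is a function of $X_1$. As $z$ has at most $D$ neighbours, concavity gives $\sum_wN_1(\alpha_t(z,w))\le DN_1(a_t(z)/D)=n(z)$. Hence
\begin{equation}\label{eq-length}
\Sh(\theta)\le\sum_w\Sh(\theta_w)\le n(z)\log15 .
\end{equation}
Let $P^{z,j}:=P^z(\cdot|\theta=j)$ and $p_j:=P^z(\theta=j)$. The rate of $P^{z,j}$ from $z$ to $w$ at time $t$ is $E[\xi_w|\theta=j]$. By \eqref{eq-info}, Jensen's inequality and Lemma \ref{res-round},
\begin{equation}\label{eq-first}
\begin{split}
\sum_jp_j\FF^{z,j}(t)-\FF^z(t)&=\sum_w\Ent\big(E[\xi_w|\theta]\big)\\
&\ge\sum_w\Ent\big(E[\xi_w|\theta_w]\big)\ge\frac{i(z)-2n(z)}4 .
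\end{split}
\end{equation}

\emph{The message remains informative.} Each $P^{z,j}$ is a transform. So Lemma \ref{res-deriv} gives $\FF^{z,j}(v)\ge\FF^{z,j}(t)+\kappa Q^{z,j}(v-t)/2$ for $v\ge t$. We also have $\sum_jp_jQ^{z,j}=Q^z$. Under $P^z$, the information $I(\theta;X_v)$ vanishes at $v=t$ and never exceeds $\Sh(\theta)$. Integrating \eqref{eq-info} and using \eqref{eq-length} and \eqref{eq-first}, we get
\begin{align*}
n(z)\log15&\ge\int_t^{t+s}\Big[\sum_jp_j\FF^{z,j}(v)-\FF^z(v)\Big]dv\\
&\ge s\,\frac{i(z)-2n(z)}4-\int_t^{t+s}\Big[\FF^z(v)-\FF^z(t)-\frac\kappa2Q^z(v-t)\Big]dv .
\end{align*}

\emph{Averaging.} The $P^z$ have the same $g$ as $P$, and their functions $f$ average to that of $P$ under $P_t$. Thus $\FF^z$ and $Q^z$ average to $\FF$ and $Q$. By \eqref{eq-nu}, the average of the last integral is at most $s\int_t^{t+s}\nu$. With \eqref{eq-avg}, this yields
\[
I'(t)\le\Big(\frac{4\log15}s+2\Big)N_D(R)+4\int_t^{t+s}\nu ,
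\]
and $4\log15+2s\le11$.
\end{proof}

\subsection*{Proof of Theorem \ref{res-main}}
We denote by $T\in(0,1/2]$ the time in the statement, and $N:=N_D(R_\pi)$. Introduce
\[
U(t):=\sum_{x,y}\pi(x,y)S(G^{xy}_t),\qquad q(t):=S_\pi'(t)-\frac\kappa2(1-2t)Q_\pi,\qquad\nu:=-q'.
\]
The claim is that $\int_T^1q\le110N/T$.

For each $x$, the law $P^\pi(\cdot|X_0=x)$ is a transform by Lemma \ref{res-product}. Apply Lemma \ref{res-leak} to it and average over $x$. The mutual informations average to $S_\pi-U$, and $N_D$ is concave. Therefore $\nu\ge0$ and
\begin{equation}\label{eq-riccati}
S_\pi'(t)-U'(t)\le\frac{11N}s+4\int_t^{t+s}\nu,\qquad 0<t<t+s<1,\quad s\le\frac1{20}.
\end{equation}
The functions $S_\pi$ and $U$ are continuous on $[0,1]$ and concave up to a quadratic term. So their derivatives are integrable.

By reversibility, $G^{yx}$ is the time reversal of $G^{xy}$. As $\pi$ is symmetric, it follows that $U(t)=U(1-t)$. We test \eqref{eq-riccati} against the symmetric weight
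\[
\chi(t):=\min(t,1-t,T),\qquad\int_0^1\chi=T(1-T),
\]
and we choose $s=\chi(t)/10$. The antisymmetric functions $U'$ and $1-2t$ are orthogonal to $\chi$, whence
\[
\int_0^1\chi q\le110N+4\int_0^1\nu(v)\Big(\int_0^1\chi(t)\1_{\{t\le v\le t+\chi(t)/10\}}\,dt\Big)dv .
\]
Since $\chi$ is $1$-Lipschitz, the constraint in the inner integral forces $\chi(t)\le10\chi(v)/9$ and $0\le v-t\le\chi(v)/9$. So this integral is at most $10\chi(v)^2/81$, and
\begin{equation}\label{eq-upper}
\int_0^1\chi q\le110N+\frac12\int_0^1\nu\chi^2 .
\end{equation}

On the other hand, $\chi$ and $T\1_{[T,1]}$ have the same integral. Writing $q(t)=q(1/2)-\int_{1/2}^t\nu$ and using Fubini's theorem, we find
\[
\int_0^1\chi q-T\int_T^1q=\int_0^1\nu(v)M(v)\,dv,\qquad M(v):=\int_0^v\chi-T(v-T)_+ .
\]
On $[0,T]$, $[T,1-T]$ and $[1-T,1]$, the function $M$ is respectively equal to
\[
v^2/2,\qquad T^2/2,\qquad T(1-v)-(1-v)^2/2 .
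\]
In all three cases $M\ge\chi^2/2$. In particular $\int\nu\chi^2$ is finite, and comparison with \eqref{eq-upper} gives $T\int_T^1q\le110N$.
\hfill$\square$

\section{From entropies to volumes}\label{sec-volume}

We use the following elementary bound. If $p$ is carried by $B$ and gives mass $\eta$ to $B\setminus B'$, where $B'\subset B$, then
\begin{equation}\label{eq-split}
S(p)\le\log2+(1-\eta)\log m(B')+\eta\log m(B).
\end{equation}

\subsection*{Proof of Theorem \ref{res-BG}}
Let $\pi$ be symmetric and carried by $\{d\le4r\}$, and put $N:=N_D(4r)$. Theorem \ref{res-main} with $t=1/8$ gives
\begin{equation}\label{eq-eighth}
S_\pi(1)\le S_\pi(1/8)+880N+\kappa_-r^2 .
\end{equation}
Under $G^{xy}$, the distance $d(x,X_{1/8})$ is binomial with parameters $d(x,y)\le4r$ and $1/8$. By Hoeffding's inequality, it exceeds $r$ with probability at most $\eta:=e^{-r/8}$. Hence
\begin{equation}\label{eq-tail}
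S(\mu^x_{1/8})\le\log2+(1-\eta)\log V(x,r)+\eta\log V(x,4r).
\end{equation}
We also note that $4r\eta\le12$, that $\#B(x,4r)\le(D+1)^{4r}$ and that $\log2\le\log(D+1)\le N_D(4)\le N$.

\medskip\noindent$\bullet$ Proof of (1).
Take $\pi=p\otimes p$, where $p$ is the normalized restriction of $m$ to a ball $B(x_o,2r)$. Then $S_\pi(1)=\log V(x_o,2r)$. Since $V^*(4r)\le(D+1)^{4r}V^*(r)$, inequality \eqref{eq-tail} gives $S_\pi(1/8)\le\log V^*(r)+13N$. We conclude with \eqref{eq-eighth}.

\medskip\noindent$\bullet$ Proof of (2).
Let $X$ have law $m$. Given $X$, draw $Z$ from the normalized restriction of $m$ to $B(X,2r)$. Given $Z$, let $Y$ be an independent copy of $X$. The law $\pi$ of $(X,Y)$ is symmetric, has marginals $m$ and is carried by $\{d\le4r\}$. Write $S(\cdot|\cdot)$ for the mean of $S$ over conditional laws. By concavity and the chain rule,
\[
S_\pi(1)=S(Y|X)\ge S(Y|X,Z)=S(X|Z)=S(Z|X)+S(X)-S(Z).
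\]
Here $S(X)=0\ge S(Z)$, so that $S_\pi(1)\ge E\log V(X,2r)$. Next, by Jensen's inequality,
\[
E\log\frac{V(X,4r)}{V(X,r)}\le\log\sum_xV(x,4r)=\log\sum_ym_y\#B(y,4r)\le4r\log(D+1).
\]
Thus \eqref{eq-tail} gives $S_\pi(1/8)\le E\log V(X,r)+13N$, and we conclude with \eqref{eq-eighth} again.
\hfill$\square$

\subsection*{Proof of Corollary \ref{res-growth}}
We start from $V^*(1)\le D+1$ and apply Theorem \ref{res-BG}-(1) at the radii $2^i<r$. Since $N_D$ is nondecreasing,
\[
\log V^*(r)\le\log(D+1)+\frac{900}{\log2}\int_0^{8r}N_D(v)\,\frac{dv}v .
\]
The integral equals $8r\big(2+\log\frac D{8r}\big)$ if $8r\le D$, and $D\big(2+\log\frac{8r}D\big)$ otherwise. Statement (1) follows, because $\log\binom{D+r}r$ is at least $r\log(1+D/r)$, at least $D\log(1+r/D)$, and at least $\log(D+1)$.

For (2), take $r=\lceil2\epsilon^{-1}\log n\rceil$. Expansion gives $\#B(x,r)\ge n/2$, while $\binom{D+r}r\le(e+er/D)^D$. So $\gamma:=D^{-1}\log n$ satisfies
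\[
\gamma\le\log2+C\big(1+\log(2/\epsilon)+\log(1+\gamma)\big).
\]
This forces $\gamma=O(\log(2/\epsilon))$.
\hfill$\square$

\subsection*{Proof of Corollary \ref{res-BM}}
Take $t=1/2$ and $\pi=p\otimes p$, where $p$ is the normalized restriction of $m$ to a finite set $\Lambda$. Then $S_\pi(1)=\log m(\Lambda)$ and $S_\pi(1/2)\le0$. Hence $\kappa Q_\pi/8\le220D-\log m(\Lambda)$. Let $\Lambda$ increase to $\XX$.
\hfill$\square$

\subsection*{Proof of Corollary \ref{res-compact}}
By \cite[Prop.~7.1]{GPW09}, a family of metric probability spaces of diameter one is precompact as soon as, for each $\epsilon>0$, the mass of the points whose $\epsilon$-ball has measure at most $\delta$ tends to $0$ with $\delta$, uniformly over the family. Let $L=\diam(\XX)$ and $0<\epsilon<1$. We iterate Theorem \ref{res-BG}-(2) from the radius $\max(1,\lfloor\epsilon L\rfloor)$ until $L$ is reached. When $\epsilon L<1$, we also use the bound $\sum_xm_x\log(V(x,1)/m_x)\le\log(D+1)$, which follows from Jensen's inequality. The result is
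\[
\sum_xm_x\log\frac1{V(x,\epsilon L)}\le900D\log_2(4/\epsilon)+2K .
\]
Markov's inequality completes the proof.
\hfill$\square$

\section{Concavity of the entropy power}\label{sec-power}

The discrete Bochner inequality rests on the next lemma. We set $\lambda(c):=c/\sinh c$, with $\lambda(0)=1$.

\begin{lemma}\label{res-two}
For all $v,v'\ge0$ and all real $c,c'$,
\[
v^2+v'^2-2(1+c-c')e^{c'-c}\,vv'\ge\big(v'\lambda(c')-v\lambda(c)\big)^2 .
\]
\end{lemma}

\begin{proof}
For $s>0$, the inequality $\tanh s\le s$ can be rewritten both as $(1-s)e^s\le(1+s)e^{-s}$ and as $(1+s)e^{-s}\le\lambda(s)$. Hence $(1+s)e^{-s}\le\lambda(s)$ for all real $s$. Moreover, $\lambda$ is the characteristic function of a random variable $\zeta$ with the logistic density $\frac\pi4\cosh^{-2}(\pi x/2)$. The left side is therefore at least
\[
v^2+v'^2-2\lambda(c-c')vv'=E\big|v'e^{ic'\zeta}-ve^{ic\zeta}\big|^2\ge\big|E(v'e^{ic'\zeta}-ve^{ic\zeta})\big|^2.\qedhere
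\]
\end{proof}

\subsection*{Proof of Theorem \ref{res-CD}}
By Lemma \ref{res-product}, $\mu_t=f_tg_t$ is the marginal of a transform. Fix $t\in(0,1)$ and write $\mu=\mu_t$ and $S=S(\mu_t)$. A directed edge or a hinge is called \emph{active} if its flux $h$ or $k$ is positive.

\emph{Reduction to straight hinges.} The logarithm in \eqref{eq-Fprime} is $\log[\alpha(y,w)/\alpha(z,y)]$. The flux $k(z,y,w)=f(z)g(w)$ of an active hinge is the same for all the midpoints. By Definition \ref{def-tau}-(a), we may thus replace $\alpha(z,y)$ inside this logarithm by $\alpha(z,y')$, where $y'=\tau(z,y,w)$. Now expand $a(z)^2=\sum_{y,y'}\alpha(z,y)\alpha(z,y')$. By (b), each ordered pair $(y,y')$ comes from at most one hinge. When it comes from an active one, their joint contribution is
\[
\mu(z)\alpha(z,y)\Big[\alpha(z,y')+\alpha(y,w)\log\frac{\alpha(y,w)}{\alpha(z,y')}-\alpha(y,w)\Big]\ge0 .
\]
Discarding the pairs with $y\neq y'$, we are left with
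\[
\FF'\ge\sum_{z,y}\frac{h(z,y)^2}{\mu(z)}+\sum_{\text{straight}}k(z,y,w)\Big[\log\frac{g(z)g(w)}{g(y)^2}-1\Big].
\]
By (c), the time-reversed inequality for $-\BB'$ involves the same hinges. Adding the two, we obtain
\begin{equation}\label{eq-lines}
\begin{split}
-S''\ge{}&\sum_{z,y}h(z,y)^2\Big(\frac1{\mu(z)}+\frac1{\mu(y)}\Big)\\
&+\sum_{\text{straight}}k(z,y,w)\Big[\log\frac{\mu(z)\mu(w)}{\mu(y)^2}-2\Big].
\end{split}
\end{equation}

\emph{A sum of squares.} For an active edge $e=(z,y)$, set
\[
c_e:=\frac12\log\frac{\mu(y)}{\mu(z)},\qquad v_e:=\frac{h(z,y)}{\sqrt{\mu(z)\mu(y)}},\qquad\bar v_e:=v_e\lambda(c_e).
\]
The edge $e$ contributes $v_e^2(\mu(y)+\mu(z))$ to the first sum of \eqref{eq-lines}. A straight hinge made of $e=(z,y)$ and $e'=(y,w)$ has flux $k=h(z,y)h(y,w)/\mu(y)=\mu(y)v_ev_{e'}\exp(c_{e'}-c_e)$, and its bracket equals $-2(1+c_e-c_{e'})$.

By (b) and (c), an edge incident to $y$ belongs to at most one straight hinge with middle $y$, up to orientation. So the active edges at $y$ are partitioned into \emph{passages} $(e,e')$. A passage is either an active straight hinge, or a lone incoming edge $e$, or a lone outgoing edge $e'$. A missing edge is given $v=c=0$. Grouping \eqref{eq-lines} by passages and applying Lemma \ref{res-two}, we find
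\[
-S''\ge\sum_y\mu(y)\sum_{(e,e')\text{ at }y}(\bar v_{e'}-\bar v_e)^2 .
\]

\emph{The trace.} For $e=(z,y)$ we have $\bar v_e(\mu(y)-\mu(z))=2h(z,y)c_e$. Lemma \ref{res-deriv} then gives
\[
S'=-2\sum_{e=(z,y)}h(z,y)c_e=\sum_y\mu(y)\sum_{(e,e')\text{ at }y}(\bar v_{e'}-\bar v_e).
\]
If there are at most $N$ passages at each vertex, the Cauchy-Schwarz inequality yields $(S')^2\le-NS''$, which is \eqref{eq-CD}. One can always take $N=D$.

Finally, suppose that on $\ZZ^n$ some coupling is carried by $\{x\le y\}$. Then $W_1(\mu_0,\mu_1)$ is the increase of the mean of $\sum_iz_i$, so that every optimal plan is carried by $\{x\le y\}$. All active edges then point in positive directions. Each coordinate axis gives at most one passage at a vertex, and $N=n$.
\hfill$\square$

\begin{remark}\label{rem-cusp}
Without the ordering assumption, \eqref{eq-CD} fails on $\ZZ$ with $N=1$. Take $u(z)=|z|$, $\mu(z)\propto e^{-\beta|z|}$, and $v_e=|z|+1/2$ on each edge which leaves $z$. The only terms discarded in \eqref{eq-lines} are $2\mu(0)\alpha(0,1)\alpha(0,-1)=\mu(0)e^{-\beta}/2$. Since $\mu(0)=\tanh(\beta/2)$, we get
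\begin{align*}
-S''&=1-\tfrac12\mu(0)(1-e^{-\beta})=1-\beta^2/4+o(\beta^2),\\
(S')^2&=\lambda(\beta/2)^2=1-\beta^2/12+o(\beta^2).
\end{align*}
For a fixed small $\beta$, the strict inequality $(S')^2>-S''$ survives truncation to a large interval, and also multiplication of $v$ by $\epsilon>0$. For small $\epsilon$, the corresponding $f$ and $g$ stay positive on this interval when they are evolved for a time $1/2$ in either direction. So they are the values at $t=1/2$ of a transform, which is a displacement random walk by Lemma \ref{res-product}.
\end{remark}

\appendix

\section{Rounding a random rate}

\begin{lemma}\label{res-round}
Let $\xi\ge0$ take finitely many values and have mean $a$. There is an integer-valued function $\theta$ of $\xi$ such that $\bar\xi:=E[\xi|\theta]$ satisfies
\[
\Sh(\theta)\le N_1(a)\log15,\qquad\Ent(\xi)\le4\Ent(\bar\xi)+2N_1(a).
\]
\end{lemma}

\begin{proof}
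We may assume that $\sigma:=\Ent(\xi)>0$.

\emph{Case $a\ge1$.} Here $N_1(a)=1$. The function $\psi(x):=x\log(x/a)-x+a$ is nonnegative and monotone on each side of $a$. We have $\sigma=E\psi(\xi)$ and $\Ent(\bar\xi)=E\psi(\bar\xi)$. Put $\theta=0$ if $\psi(\xi)<\sigma/2$. Otherwise put $\theta=j\,\mathrm{sign}(\xi-a)$, where $j\ge1$ is defined by $2^{j-2}\sigma\le\psi(\xi)<2^{j-1}\sigma$. Each nonzero value of $\theta$ confines $\xi$, hence also $\bar\xi$, to an interval on which $\psi$ varies by a factor at most $2$. Therefore
\[
\Ent(\bar\xi)\ge\tfrac12E[\psi(\xi);\theta\neq0]\ge\sigma/4 .
\]
Moreover $2^{|\theta|}\le1+4\psi(\xi)/\sigma$. Comparing the law of $\theta$ with the probability measure $2^{-|j|}/3$ on $\ZZ$, we get $\Sh(\theta)\le\log3+\log E2^{|\theta|}\le\log15$.

\emph{Case $a<1$.} Put $\theta=\lfloor\xi\rfloor$. Its mean is at most $a$, and geometric laws maximize the entropy for a given mean. So
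\[
\Sh(\theta)\le(1+a)\log(1+a)-a\log a\le2a-a\log a\le2N_1(a).
\]
Next, $\Ent(\xi)-\Ent(\bar\xi)=E[\xi\log(\xi/\bar\xi)]$. On $\{\theta\ge1\}$ we have $\xi\le2\bar\xi$, so this event contributes at most $a\log2\le N_1(a)$. On $\{\theta=0\}$ we have $\xi<1$. With $b:=E[\xi;\theta=0]\le a$, this event contributes at most $b\log(1/b)\le N_1(b)\le N_1(a)$.
\end{proof}

\end{document}
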